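\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ep}{\varepsilon}
\newcommand{\og}{\overline\gamma}

\title{Synchronization of heterogeneous networks with time-dependent\\
linear diffusive coupling via a single scalar inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the synchronization theorem of Jard\'on-Kojakhmetov,
Kuehn and Longo for temporal networks of heterogeneous nonautonomous agents with
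signed, locally integrable weights. The hypotheses, the error bound and the
synchronization time are unchanged. The original proof compares all the pairwise
errors with a linear system that has an exponential dichotomy. We follow only the
largest error, as is customary in consensus theory. By the Cauchy--Schwarz
inequality it satisfies a scalar linear differential inequality, and one
integration gives the theorem. The same computation applies to clusters and to
perturbed networks. An example shows that the threshold in the theorem cannot be
lowered.
\end{abstract}

\section{Introduction}
In many models of neural, social and technological systems, the connections
between the agents change while the agents evolve~\cite{HS}. Whether such a
temporal network synchronizes is a basic question, and we refer to~\cite{Ghosh}
for a survey. Common approaches rely on global Lyapunov functions~\cite{BBH}, on
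master stability functions~\cite{PC}, or on the Hajnal diameter of a linearized
problem~\cite{LAJ,YLC}.

This work concerns networks of $N\ge2$ agents governed by
\begin{equation}\label{eq:net}
\dot x_i=f_i(t,x_i)+\sum_{k=1}^N a_{ik}(t)(x_k-x_i),
\qquad x_i\in\R^d,\quad i=1,\dots,N.
\end{equation}
The fields $f_i$ may differ from node to node, the weights $a_{ik}$ may have
either sign, and no continuity in time is required. In this generality,
Jard\'on-Kojakhmetov, Kuehn and Longo~\cite[Section~3.1]{JKL} proved that two
explicit inequalities on the weights force synchronization up to a constant in
finite time. Theorem~\ref{thm:main} below is their result.

Their proof, the only earlier one known to us, treats the $N(N-1)/2$ errors
$|x_i-x_j|^2$ simultaneously. It derives a coupled system of differential
inequalities and majorizes it by a linear system with non-negative off-diagonal
coefficients. An exponential dichotomy for the latter comes from a row-dominance
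theorem of Fink~\cite{Fink}. A vector comparison principle is then deduced, by
contradiction, from a scalar theorem of Olech and Opial~\cite{OO}, and the
variation of constants formula is estimated.

We work instead with one function, the squared diameter
$D=\max_{i<j}|x_i-x_j|^2$. This device is classical. The contraction of the
diameter by averaging goes back to Markov, Dobrushin~\cite{Dob} and
Hajnal~\cite{Haj}, and is a standard tool for consensus and
flocking~\cite{TBA,Moreau,MT}. Our argument rests on the quantity
\begin{equation}\label{eq:kappa}
\kappa_{ij}(t):=a_{ij}(t)+a_{ji}(t)+\sum_{k\ne i,j}\min\{a_{ik}(t),a_{jk}(t)\},
\end{equation}
a continuous-time form of Dobrushin's coefficient. For static linear consensus,
$\min_{i\ne j}\kappa_{ij}$ is known to be the exact contraction rate of the
diameter; see Gaubert and Qu~\cite[Section~5]{GQ} and De Pasquale et
al.~\cite[Theorem~23]{DSBV}. Closest to our proof is the work of Bonnet,
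Pouradier Duteil and Sigalotti~\cite{BPS}, who differentiate the diameter at
maximizing pairs for measurable non-negative weights and agents without internal
dynamics. Identical internal dynamics are combined with a contraction coefficient
in~\cite{SPBM}.

Our contribution is to observe that the conditions of~\cite{JKL} amount to a
lower bound on $\kappa_{ij}$, and that the diameter method then yields the whole
theorem, with signed weights and heterogeneous agents. The proof has the
following features.
\begin{itemize}[leftmargin=*,itemsep=2pt]
\item It uses no auxiliary system, no exponential dichotomy and no comparison
theorem. The only tools are the Cauchy--Schwarz inequality and the calculus of
absolutely continuous functions. None of the results cited above is used.
\item Negative weights and discontinuous switching need no separate treatment.
\item It gives slightly more than the original statement: the decay rate may
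depend on time and change sign, and the heterogeneity enters only through its
maximum over the pairs of nodes.
\end{itemize}

The paper is organized as follows. Section~\ref{sec:prelim} fixes the setting.
Section~\ref{sec:sync} contains the complete proof, which consists of
Lemma~\ref{lem:diam} and the few lines after Theorem~\ref{thm:main}, followed by
a corollary and an example. Sections~\ref{sec:cluster} and~\ref{sec:persist}
apply the same computation to clusters and to perturbations. They are not needed
for the main theorem.

\section{Notation and preliminary definitions}\label{sec:prelim}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner
product and norm, and $B_r$ for the closed ball of radius $r$ about the origin of
$\R^d$. The fiber at time $t$ of a set $\U\subset\R\times\R^d$ is
$\U_t=\{x\mid (t,x)\in\U\}$.

As in~\cite{JKL}, the weights $a_{ik}$ belong to $L^1_{loc}(\R)$ and each $f_i$
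is \emph{Lipschitz Carath\'eodory}. This means that $f_i$ is Borel measurable and
that, on each ball, both $|f_i(t,\cdot)|$ and the Lipschitz constant of
$f_i(t,\cdot)$ are bounded by a locally integrable function of $t$. A
\emph{solution} is a locally absolutely continuous function which
satisfies~\eqref{eq:net} almost everywhere.

\begin{definition}\label{def:sync}
A solution $\sigma=(\sigma_1,\dots,\sigma_N)$ defined on $\R$ is a
\emph{reference solution in $\U$ with tolerance $\mu\ge0$} if
$\sigma_i(t)\in\U_t$ for all $i$ and $t$, and if every solution $x$ with
$x(s)\in(\U_s)^N$ for some $s$ exists on $[s,\infty)$ and satisfies
$\limsup_{t\to\infty}|x_i(t)-\sigma_i(t)|\le\mu/3$ for all $i$. The network
\emph{synchronizes up to the constant $\mu$ in $\U$} if it has such a solution
and, in addition, $\limsup_{t\to\infty}|\sigma_i(t)-\sigma_j(t)|\le\mu/3$ for all
$i,j$.
\end{definition}

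\section{Synchronization}\label{sec:sync}
Along a solution $\sigma$ we consider the errors and their maximum,
\[
\xi_{ij}(t):=|\sigma_i(t)-\sigma_j(t)|^2,\qquad D(t):=\max_{i<j}\xi_{ij}(t).
\]
The first assumption of~\cite{JKL} compares the uncoupled agents in pairs.

\begin{enumerate}[label=\textbf{(H1)},leftmargin=34pt]
\item For all $i,j$ and $r>0$ there exist
$\alpha^r_{ij},\beta^r_{ij}\in L^1_{loc}$, with $\beta^r_{ij}\ge0$, such that,
for almost every $t$,\footnote{It makes no difference if the exceptional null set
may depend on $(x,y)$: take the union of these sets over a countable dense set of
pairs and use the continuity of $f_i(t,\cdot)$ and $f_j(t,\cdot)$.}
\begin{equation}\label{eq:H1}
\langle x-y,f_i(t,x)-f_j(t,y)\rangle\le\alpha^r_{ij}(t)|x-y|^2+\beta^r_{ij}(t)
\qquad\text{for all }x,y\in B_r.
\end{equation}
\end{enumerate}

The next lemma rests on a geometric fact: if two nodes realize the diameter, then
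every other node projects onto the segment between them.

\begin{lemma}\label{lem:diam}
Let \eqref{eq:H1} hold with $r=\rho$, and let $\sigma:[t_0,\infty)\to(B_\rho)^N$
solve~\eqref{eq:net}. Then $D$ is locally absolutely continuous and, for almost
every $t>t_0$ and every pair $i<j$ with $\xi_{ij}(t)=D(t)$,
\begin{equation}\label{eq:key}
\dot D(t)\le-2\big(\kappa_{ij}(t)-\alpha^\rho_{ij}(t)\big)D(t)+2\beta^\rho_{ij}(t).
\end{equation}
\end{lemma}

\begin{proof}
As a maximum of finitely many locally absolutely continuous functions, $D$ is
locally absolutely continuous. Hence, at almost every $t>t_0$, both $D$ and
$\sigma$ are differentiable and \eqref{eq:net} and \eqref{eq:H1} hold for all
indices. Fix such a $t$ and a pair with $\xi_{ij}(t)=D(t)$. The non-negative
function $D-\xi_{ij}$ vanishes at $t$, so $\dot D(t)=\dot\xi_{ij}(t)$. Omitting
$t$, set
\[
p_k:=\langle\sigma_i-\sigma_j,\sigma_i-\sigma_k\rangle,\qquad
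q_k:=\langle\sigma_i-\sigma_j,\sigma_k-\sigma_j\rangle .
\]
By \eqref{eq:net} and \eqref{eq:H1},
\begin{equation}\label{eq:pq}
\tfrac12\dot D=\langle\sigma_i-\sigma_j,\dot\sigma_i-\dot\sigma_j\rangle
\le\alpha^\rho_{ij}D+\beta^\rho_{ij}-\sum_{k=1}^N(a_{ik}p_k+a_{jk}q_k).
\end{equation}
We have $p_k+q_k=D$, and $p_k,q_k\le D$ by the Cauchy--Schwarz inequality. Thus
$p_k,q_k\ge0$ and, whatever the signs of the weights,
\begin{equation}\label{eq:min}
a_{ik}p_k+a_{jk}q_k\ge\min\{a_{ik},a_{jk}\}\,D .
\end{equation}
Since $p_i=q_j=0$, the terms $k=i$ and $k=j$ in \eqref{eq:pq} equal $a_{ji}D$ and
$a_{ij}D$. The sum is therefore at least $\kappa_{ij}D$.
\end{proof}

The other two assumptions of~\cite{JKL} provide a bounded solution and control
the heterogeneity.

\begin{enumerate}[label=\textbf{(H\arabic*)},start=2,leftmargin=34pt,itemsep=2pt]
\item There is a reference solution $\sigma$ in some set $\U$, with some
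tolerance $\mu\ge0$, and there is $\rho>0$ with
$\sup_{t\in\R}|\sigma_i(t)|<\rho$ for all $i$.
\item The vector $\beta(t):=(2\beta^\rho_{ij}(t))_{i<j}$ satisfies
$\mu_1:=\sup_{\tau\in\R}\int_\tau^{\tau+1}|\beta(s)|\,ds<\infty$.
\end{enumerate}

\subsection{Synchronization of the whole network up to a constant}
The conditions of~\cite{JKL} are expressed through the functions
\[
\delta_{ij}:=\alpha^\rho_{ij}-a_{ij}-a_{ji}-\frac12\sum_{k\ne i,j}(a_{ik}+a_{jk}),
\qquad
\gamma_{ij}:=2|\delta_{ij}|-\sum_{k\ne i,j}|a_{ik}-a_{jk}| .
\]

\begin{theorem}[Jard\'on-Kojakhmetov, Kuehn and Longo]\label{thm:main}
Let {\rm(H1)--(H3)} hold and let $M>\mu_1$. Suppose that, for some $t_0\in\R$,
one has $\delta_{ij}(t)<0$ for all $i<j$ and almost every $t>t_0$, and that
\begin{equation}\label{eq:cond}
\og:=\inf_{t\in\R}\,\min_{i\ne j}\gamma_{ij}(t)>-\log\Big(1-\frac{\mu_1}{M}\Big).
\end{equation}
Then, for every $\ep>0$ and all $i,j$,
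\[
|\sigma_i(t)-\sigma_j(t)|^2<\ep+M\qquad\text{whenever}\quad
t-t_0>T(\ep):=\frac1{\og}\log\frac{4\rho^2}{\ep}.
\]
In particular, \eqref{eq:net} synchronizes up to the constant
$\max\{\mu,3\sqrt M\}$ in $\U$.
\end{theorem}

\begin{proof}
Since $D<4\rho^2$ on $\R$, we may assume $\ep<4\rho^2$, so that $T(\ep)>0$. From
$\delta_{ij}<0$ and the identity $a+b-|a-b|=2\min\{a,b\}$ we get
\begin{equation}\label{eq:gamma}
\gamma_{ij}=2(\kappa_{ij}-\alpha^\rho_{ij})\qquad\text{for $i<j$ and almost every }t>t_0 .
\end{equation}
Lemma~\ref{lem:diam} therefore gives $\dot D\le-\og D+|\beta|$ almost everywhere
on $(t_0,\infty)$, and $\og>0$ by~\eqref{eq:cond}. Multiply by $e^{\og t}$ and
integrate. Splitting the integral into unit intervals as in~\cite{JKL}, we obtain
for $t\ge t_0$
\begin{equation}\label{eq:final}
D(t)\le e^{-\og(t-t_0)}D(t_0)+\sum_{l=0}^\infty e^{-\og l}\int_{t-l-1}^{t-l}|\beta(s)|\,ds
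\le4\rho^2e^{-\og(t-t_0)}+\frac{\mu_1}{1-e^{-\og}} .
\end{equation}
The first term on the right is less than $\ep$ when $t-t_0>T(\ep)$, and the
second is less than $M$ by~\eqref{eq:cond}. Hence also
$\limsup_{t\to\infty}\sqrt{D(t)}\le\sqrt M$, which with (H2) gives the last
assertion.
\end{proof}

\begin{remark}
One always has
$2(\kappa_{ij}-\alpha^\rho_{ij})=-2\delta_{ij}-\sum_{k\ne i,j}|a_{ik}-a_{jk}|$.
For $t>t_0$, the two conditions $\delta_{ij}<0$ and $\gamma_{ij}\ge\og>0$ are
therefore equivalent to the single inequality
$2(\kappa_{ij}-\alpha^\rho_{ij})\ge\og$. This inequality is the row dominance
used in~\cite{JKL}. Row dominance controls the maximum norm of the error vector,
and that norm is $D$. This is why the comparison system can be omitted.
\end{remark}

Lemma~\ref{lem:diam} does not require $\sigma$ to attract other solutions, nor
the rate to be positive. Keeping the dependence on time gives the following
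estimate.

\begin{corollary}\label{cor:general}
In the setting of Lemma~\ref{lem:diam}, let
$\gamma:=2\min_{i<j}(\kappa_{ij}-\alpha^\rho_{ij})$ and
$b:=2\max_{i<j}\beta^\rho_{ij}$. Then, for $t\ge t_0$,
\[
D(t)\le e^{-\int_{t_0}^t\gamma}\,D(t_0)+\int_{t_0}^te^{-\int_s^t\gamma}\,b(s)\,ds .
\]
In particular, if $\gamma\ge\gamma_0>0$ almost everywhere and $b\in L^\infty$,
then $D(t)\le4\rho^2e^{-\gamma_0(t-t_0)}+\|b\|_{L^\infty}/\gamma_0$.
\end{corollary}

\begin{proof}
The functions $\gamma$ and $b$ are locally integrable, and
$\dot D\le-\gamma D+b$ almost everywhere by~\eqref{eq:key}. Multiply by
$e^{\int_{t_0}^t\gamma}$ and integrate.
\end{proof}

Equality can hold in~\eqref{eq:key} at almost every time. The next example uses
this to show that the right-hand side of~\eqref{eq:cond} is optimal.

\begin{example}[Two nodes driven by short pulses]
Fix $g>0$, $m>0$ and $h\in(0,1)$. Let $b=m/h$ on the intervals $[l-h,l]$,
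$l\in\mathbb Z$, and $b=0$ elsewhere. The function
$y(t):=\int_{-\infty}^te^{-g(t-s)}b(s)\,ds$ is continuous, positive and
$1$-periodic, and $\dot y=-gy+b$. Take $N=2$, $d=1$ and
\[
f_1(t,x)=\frac{b(t)}{\sqrt{y(t)}},\qquad f_2=0,\qquad
a_{12}=\frac{b}{2y}+\frac g2,\qquad a_{21}=0 .
\]
Since $z/\sqrt y\le z^2/(2y)+1/2$ for all real $z$, assumption (H1) holds with
$\alpha^r_{12}=\alpha^r_{21}=b/(2y)$ and $\beta^r_{12}=\beta^r_{21}=b/2$. Thus
$\mu_1=m$, $\delta_{12}=-g/2$ and $\og=g$. The pair $\sigma=(\sqrt y,0)$
solves~\eqref{eq:net}. For any other solution, $x_2$ is constant and
$v=x_1-x_2-\sigma_1$ satisfies $\dot v=-a_{12}v$. So (H2) holds with any
$\rho>\max\sqrt y$, $\U=\R\times B_\rho$ and $\mu=3\rho$. At integer times,
\[
D(l)=y(l)\ge\frac{m\,e^{-gh}}{1-e^{-g}} .
\]
If $M>m$ and $g<-\log(1-m/M)$, this lower bound exceeds $M$ for small $h$. The
conclusion of Theorem~\ref{thm:main} then fails for small $\ep$.
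\end{example}

\section{Synchronization of a cluster}\label{sec:cluster}
For a subset of the nodes one follows the diameter of that subset and treats the
remaining nodes as a forcing. Let $J\subset\{1,\dots,N\}$ have $n\ge2$ elements,
and let $D_J$ be the maximum of $\xi_{ij}$ over $i<j$ in $J$. As
in~\cite[Section~4]{JKL}, put
\[
\mu_2:=2\rho^2\max_{i,j\in J,\ k\notin J}\ \sup_{\tau\in\R}
\int_\tau^{\tau+1}|a_{ik}(s)-a_{jk}(s)|\,ds,
\]
with $\mu_2=0$ if $n=N$.

\begin{theorem}\label{thm:cluster}
Let {\rm(H2)} hold, let {\rm(H1)} and {\rm(H3)} hold with the indices restricted
to $J$, and let $\mu_2<\infty$. Suppose that, for all $i<j$ in $J$ and almost
every $t>t_0$,
\[
-2\delta_{ij}(t)-\sum_{k\in J\setminus\{i,j\}}|a_{ik}(t)-a_{jk}(t)|\ge\og_J>0 .
\]
Then, for $t\ge t_0$,
\[
D_J(t)\le4\rho^2e^{-\og_J(t-t_0)}+\frac{\mu_1+n(N-n)\mu_2}{1-e^{-\og_J}} .
\]
\end{theorem}

\begin{proof}
Argue as in Lemma~\ref{lem:diam} at a pair $i<j$ in $J$ that realizes $D_J$. Then
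\eqref{eq:pq} holds with $D_J$ in place of $D$, and so does \eqref{eq:min} for
$k\in J$. For $k\notin J$ we have $p_k+q_k=D_J$ and
$|p_k-q_k|=\big||\sigma_i-\sigma_k|^2-|\sigma_j-\sigma_k|^2\big|\le4\rho^2$.
Hence, with $r_k:=\max_{l,m\in J}|a_{lk}-a_{mk}|$,
\[
2(a_{ik}p_k+a_{jk}q_k)=(a_{ik}+a_{jk})D_J+(a_{ik}-a_{jk})(p_k-q_k)
\ge(a_{ik}+a_{jk})D_J-4\rho^2r_k .
\]
It follows that $\dot D_J\le-\og_JD_J+|\beta|+4\rho^2\sum_{k\notin J}r_k$ almost
everywhere on $(t_0,\infty)$.

Next, $(n-1)r_k\le\sum_{l<m}|a_{lk}-a_{mk}|$, where $l,m$ range over $J$. Indeed,
an extreme pair contributes $r_k$, and each of the other $n-2$ indices
contributes $r_k$ through its differences from the two extremes. The sum has
$n(n-1)/2$ terms, so $4\rho^2\int_\tau^{\tau+1}r_k\le n\mu_2$ for every $\tau$.
Now integrate as in~\eqref{eq:final}.
\end{proof}

The cluster theorem of~\cite{JKL} has $\sqrt{2n(n-1)}$ in place of the factor
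$n$. Since $n\le\sqrt{2n(n-1)}$, it follows from Theorem~\ref{thm:cluster}.

\section{Persistence under perturbation}\label{sec:persist}
In~\cite[Section~5]{JKL}, robustness with respect to the weights is derived from
the roughness of exponential dichotomies. Here an explicit estimate can be read
off~\eqref{eq:kappa}. We write $w^-:=\max\{-w,0\}$.

\begin{theorem}
Let the assumptions of Theorem~\ref{thm:main} hold. Replace each $a_{ik}$ by
$a_{ik}+w_{ik}$, with $w_{ik}\in L^1_{loc}$, and each $f_i$ by a Lipschitz
Carath\'eodory function $g_i$. Suppose that, for all $i$ and almost every
$t>t_0$,
\[
\sum_{k\ne i}w_{ik}^-(t)\le\eta<\frac{\og}{4},\qquad
\sup_{x\in B_\rho}|g_i(t,x)-f_i(t,x)|\le\theta .
\]
Set $\gamma_0:=\og-4\eta$. Then every solution of the perturbed network that
stays in $(B_\rho)^N$ for $t\ge t_0$ satisfies
\[
D(t)\le4\rho^2e^{-\gamma_0(t-t_0)}+\frac{\mu_1}{1-e^{-\gamma_0}}
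+\frac{8\rho\theta}{\gamma_0},\qquad t\ge t_0 .
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:kappa}, the perturbation lowers $\kappa_{ij}$ by at most
$\sum_{k\ne i}w_{ik}^-+\sum_{k\ne j}w_{jk}^-\le2\eta$. For $t>t_0$, the fields
$g_i$ satisfy~\eqref{eq:H1} on $B_\rho$ with the same $\alpha^\rho_{ij}$ and with
$\beta^\rho_{ij}+4\rho\theta$ in place of $\beta^\rho_{ij}$. Lemma~\ref{lem:diam}
and~\eqref{eq:gamma} give $\dot D\le-\gamma_0D+|\beta|+8\rho\theta$ almost
everywhere. Integrate as in~\eqref{eq:final}.
\end{proof}

\section{Conclusion and discussion}
The synchronization theorem of~\cite{JKL} follows, with its original constants,
from one differential inequality for the diameter of the network. The estimates
for clusters and for perturbed networks come from the same computation.

Two limitations should be noted. First, the existence of a bounded solution is
assumed here, as it is in the original theorem. Second, the diameter records only
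the worst pair at each instant. For non-negative weights, $\kappa_{ij}>0$ holds
exactly when $i$ and $j$ are linked or receive input from a common node, so the
method does not detect synchronization transmitted along longer paths. For such
networks the full linear system of~\cite{JKL}, studied by criteria other than row
dominance, may give more information.

\end{document}
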